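\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Podd}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sg}{\mathfrak S}
\title{Common Prime Shifts and a Spanning Threshold in Goldbach Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the binary Goldbach ring on the odd primes. For fixed $d\ge3$,
Nelson showed that Koszul cycles from common prime shifts span a positive
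fraction of the linear strand of $G$ in bidegree $(n,d)$, and asked whether
the fraction tends to one when $d=3$. We prove that it does, over every
field and for all $3\le d\le(1-\epsilon)\log n/\log\log n$. This range is
optimal: the fraction tends to zero once
$d\ge(1+\epsilon)\log n/\log\log n$, as long as $d=o((n/\log n)^{1/3})$.
In the absence of Siegel zeros the transition occurs exactly at
$n^{1/d}\sim e^{-\gamma}\log n/\log\log n$. For fixed $d$ the shifts miss
$O(n^{d-1-\delta_d})$ dimensions in every weight and $O(n^{d-2}\log n)$ on
average, but they fail to span the strand for infinitely many $n$. We also
show that Nelson's asymptotic formula for the linear Betti number holds if
and only if $d=o((n/\log n)^{1/3})$.
\end{abstract}
\noindent{\small\textit{2020 Mathematics Subject Classification.}
Primary 13D02; Secondary 11P32, 11N36, 05E45.\par}

\section{Introduction}

The primes $5,11,17$ stay prime when increased by two. Increasing one of
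them at a time gives $7+11+17=5+13+17=5+11+19=35$. Over the binary Goldbach
ring
\[
 G=R/(x_px_q-x_{p'}x_{q'}\mid p+q=p'+q'),\qquad R=\kk[x_p:p\in\Podd],
\]
where $\Podd$ is the set of odd primes and $\kk$ is a field, these three
representations combine into the Koszul cycle
\[
 x_7\varepsilon_{11}\varepsilon_{17}-x_{13}\varepsilon_5\varepsilon_{17}
 +x_{19}\varepsilon_5\varepsilon_{11}.
\]
Some cycles cannot be obtained in this way. One of weight $29$ is
\[
 x_5\varepsilon_{19}\varepsilon_5+x_{13}\varepsilon_5\varepsilon_{11}
 +x_{11}\varepsilon_{11}\varepsilon_7+x_{19}\varepsilon_7\varepsilon_3
 +x_7\varepsilon_3\varepsilon_{19}.
\]
Its first term occurs in no boundary, and an upward shift producing it would
take $19$ to $21$. How much of the homology do the shifts explain?

We follow the notation of Nelson \cite{Nelson}. Give $x_p$ and
$\varepsilon_p$ bidegree $(p,1)$, put
$\beta_{i,n,d}=\dim_\kk\Tor_i^R(G,\kk)_{n,d}$, and let $T_d(n)$ be the number
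of ordered representations of $n$ by $d$ odd primes. If
$\sigma=\{a_1<\dots<a_d\}$ and $\sigma+h$ lie in $\Podd$ and
$h+\sum_ja_j=n$, then
\begin{equation}\label{eq:cycle}
 z_{\sigma,h}=\sum_{j=1}^d(-1)^{j-1}x_{a_j+h}\,
 \varepsilon_{\sigma\setminus\{a_j\}}
\end{equation}
is a cycle. The classes with $h>0$ span a subspace $W^+_{n,d}$ of the linear
strand $\Tor^R_{d-1}(G,\kk)_{n,d}$. For fixed $d\ge3$ and large
$n\equiv d\pmod2$, Theorem~1 of \cite{Nelson} gives
\begin{equation}\label{eq:nelson}
 \beta_{d-1,n,d}=\frac{d-1}{d!}\,T_d(n)
 \Bigl(1+O_d\Bigl(\frac{(\log n)^2}n\Bigr)\Bigr),\qquad
 \dim_\kk W^+_{n,d}\gg_d\beta_{d-1,n,d}\asymp_d\frac{n^{d-1}}{(\log n)^d}.
\end{equation}
Question~8.2 of that paper asks whether
$\dim_\kk W^+_{n,3}/\beta_{2,n,3}\to1$, and how the answer depends on $\kk$.
We show that the limit is one for every fixed $d$ and every field, and we
find how fast $d$ can grow before this fails. All our estimates are uniform
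in the field.

With $\gamma$ denoting Euler's constant, put
\[
 \lambda=\lambda(n,d)=e^\gamma\,n^{1/d}\,\frac{\log\log n}{\log n}.
\]
We say that \emph{there are no Siegel zeros} if, for some $c>0$, no
$L$-function of a real primitive character of conductor $q\ge3$ vanishes on
$[1-c/\log q,1]$.

\begin{maintheorem}[The spanning threshold]\label{main:threshold}
Let $n\to\infty$, and let $d=d(n)\ge3$ satisfy $d\equiv n\pmod2$ and
$d=o((n/\log n)^{1/3})$. Then
\[
 \frac{\dim_\kk W^+_{n,d}}{\beta_{d-1,n,d}}\longrightarrow
 \begin{cases}1&\text{if }\lambda\to\infty,\\0&\text{if }\lambda\to0.\end{cases}
\]
If there are no Siegel zeros, the two conditions can be weakened to
$\liminf\lambda>1$ and $\limsup\lambda<1$, respectively.
\end{maintheorem}

Unconditionally, then, the limit is one for
$d\le(1-\epsilon)\log n/\log\log n$ and zero for
$d\ge(1+\epsilon)\log n/\log\log n$. No weights $n$ are excluded. The absence
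of Siegel zeros follows from the zero-free half-plane $\Re s>7/8$ in the
recent preprint \cite{OpenAI}. We keep it as a stated hypothesis, and use it
only for the last sentence of the theorem.

For fixed $d$ we can estimate the \emph{defect}
$\Delta_{n,d}=\beta_{d-1,n,d}-\dim_\kk W^+_{n,d}$.

\begin{maintheorem}[The defect in fixed monomial degree]\label{main:defect}
Fix $d\ge3$. There is $\delta_d>0$ such that
\[
 \Delta_{n,d}\ll_d n^{d-1-\delta_d}
\]
for every $n$. Moreover, for all sufficiently large $x$,
\[
 \frac{x^{d-2}}{(\log x)^{4d-8}}\ \ll_d\ \sum_{n\le x}\Delta_{n,d}
 \ \ll_d\ x^{d-1}\log x.
\]
In particular, $W^+_{n,d}$ is a proper subspace of the linear strand for
infinitely many $n$.
\end{maintheorem}

The upper restriction on $d$ in Theorem~\ref{main:threshold} is exactly the
range in which the leading term of \eqref{eq:nelson} remains correct.

\begin{maintheorem}[The range of the Betti asymptotic]\label{main:range}
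For large $n$, uniformly for $3\le d\le\sqrt n$ with $d\equiv n\pmod2$,
\[
 \beta_{d-1,n,d}=\frac{d-1}{d!}\,T_d(n)
 \Bigl(1+O\Bigl(\frac{d^2(d+\log n)\log n}{n}\Bigr)\Bigr).
\]
Along any sequence with $n\to\infty$, $d\ge3$ and $T_d(n)>0$, we have
$\beta_{d-1,n,d}\sim(d-1)T_d(n)/d!$ if and only if $d=o((n/\log n)^{1/3})$.
\end{maintheorem}

Nelson's lower bound selects independent cycles by a distinguished
coordinate and counts them by a second moment \cite[Thm.~5.3]{Nelson}. We
instead eliminate coordinates along a random order of the primes
(Lemma~\ref{lem:order}). This combines the lexicographic matching used by
Kahle for random clique complexes \cite[Sec.~7]{Kahle} with the random-order
proof of the Caro--Wei bound \cite{AS}. It reduces the spanning statements to
showing that a typical representation of $n$ admits many shifts.

The arithmetic input is Proposition~\ref{prop:tuples}. Balog \cite{Balog} and
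Kawada \cite{Kawada} proved the prime tuples asymptotic on average over the
shifts, with logarithmic savings. We need a smaller exceptional set, and
obtain it from Gallagher's prime number theorem \cite{Gallagher} as
Montgomery and Vaughan did for Goldbach's problem \cite{MV}. The Fourier
model in the proof is a variant of those of Green \cite{Green24} and
Grimmelt--Ter\"av\"ainen \cite{GrT}, and we claim no novelty for that method.

Near the threshold a shift imposes about $\log n/\log\log n$ prime
conditions, far more than such results allow. We meet all but boundedly many
of them by the pigeonhole principle. The others, together with the condition
that the sum equal $n$, require only prime pairs and triples. Here we also
use the $W$-trick \cite{Green05} and a form of Fristedt's conditioning device
for random partitions \cite{Fristedt}.

Section~\ref{sec:faces} contains the linear algebra and
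Section~\ref{sec:tuples} the estimate for prime tuples.
Sections~\ref{sec:fixed}, \ref{sec:range} and~\ref{sec:threshold} prove
Theorems~\ref{main:defect}, \ref{main:range} and~\ref{main:threshold}, in
that order. Section~\ref{sec:questions} records what remains open.

\section{Faces and completions}\label{sec:faces}

Fix $n$ and $d\ge3$, and let $K$ be the Koszul complex on the variables with
coefficients in $G$. A \emph{face} is a set $\tau$ of $d-1$ odd primes whose
\emph{coefficient label} $c(\tau)=n-\sum_{a\in\tau}a$ is an odd prime. The
terms $[\tau]=x_{c(\tau)}\varepsilon_\tau$ form a basis of $V=K_{d-1,n,d}$.
Quadratic monomials of equal weight are equal and nonzero in $G$. Hence
$\sum t_\tau[\tau]$ is a cycle exactly when $\sum t_\tau\varepsilon_\tau$ is
killed by the simplicial boundary $\partial$, the derivation with
$\partial\varepsilon_a=1$.

The space $B\subseteq V$ of boundaries is spanned by the chains
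$z_{\sigma,0}$, which have disjoint supports. Thus $(d-1)!\dim V$ counts the
ordered representations of $n$ whose first $d-1$ entries are distinct, and
$d!\dim B$ counts those with all entries distinct. Bounding the rank of the
outgoing differential by $\dim K_{d-2,n,d}$, as in \cite[Thm.~5.1]{Nelson},
gives
\begin{equation}\label{eq:rank}
 0\le\dim V-\dim B-\beta_{d-1,n,d}\le\frac1{(d-2)!}\sum_{m\le n}T_{d-2}(m).
\end{equation}

Let $Y\subseteq V$ be spanned by the cycles \eqref{eq:cycle} with $h\ge0$.
Then $W^+_{n,d}=Y/B$, and $\Delta_{n,d}$ is the codimension of $Y$ in the
space of cycles. A \emph{completion} of a face $\tau$ is an odd prime
$p\notin\tau$ such that
\[
 h=c(\tau)-p\ge0,\qquad\tau+h\subseteq\Podd.
\]
The generators of $Y$ that involve $[\tau]$ are precisely the cycles
$z_{\tau\cup\{p\},h}$ given by its completions. Write $D(\tau)$ for the number
of completions.

\begin{lemma}[Elimination in a random order]\label{lem:order}
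Over every field,
\[
 \Delta_{n,d}\le\dim V/Y\le\sum_\tau\frac{d-1}{d-1+D(\tau)}.
\]
\end{lemma}
\begin{proof}
List the odd primes up to $n$ in a uniformly random order. Suppose that a
completion $p$ of $\tau$ precedes every element of $\tau$. Its cycle has
coefficients $\pm1$, so modulo $Y$ it expresses $[\tau]$ through the faces
$(\tau\setminus\{a\})\cup\{p\}$. Each of these has a smaller sum of positions
in the list. By induction, the faces with no such completion span $V/Y$. A
face is of this kind when the first of its $d-1$ elements and $D(\tau)$
completions is an element. The displayed sum is the expected number of such
faces.
\end{proof}

\section{Prime tuples outside a small set of shifts}\label{sec:tuples}

We need to count prime tuples in progressions, while allowing for a possible
exceptional character. Let $\vartheta(y)=\log y$ for prime $y$ and
$\vartheta(y)=0$ otherwise. Write $e(t)=e^{2\pi it}$ and
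$\widehat F(\alpha)=\sum_xF(x)e(\alpha x)$, and let $c_s$ be the Ramanujan
sum. All characters below are primitive, and the trivial character is
included.

We use Gallagher's theorem in the form of \cite[Lemmas~4.1 and~4.3]{MV}.
There are absolute constants $\kappa_1,\kappa_2,\kappa_3>0$ for which the
following holds when $\exp(\sqrt{\log N})\le P\le N^{\kappa_2}$. At most one
character $\tilde\chi$ of conductor $\tilde r\le P$ has a real zero
$\tilde\beta\ge1-\kappa_1/\log P$. We call it exceptional at level $P$. It is
real, and $1-\tilde\beta\gg\tilde r^{-1/2}(\log\tilde r)^{-2}$. Let
$m_\chi(y)$ be $1$ for the trivial character, $-y^{\tilde\beta-1}$ for
$\tilde\chi$, and $0$ otherwise. Then
\begin{equation}\label{eq:gallagher}
 \sum_{\operatorname{cond}\chi\le P}\max_I\frac1{|I|+N/P}
 \Bigl|\sum_{y\in I}\bigl(\vartheta(y)\chi(y)-m_\chi(y)\bigr)\Bigr|
 \ll\exp\Bigl(-\kappa_3\frac{\log N}{\log P}\Bigr),
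\end{equation}
where $I$ runs over intervals in $[1,N]$. If $\tilde\chi$ exists, the right
side may be multiplied by $(1-\tilde\beta)\log P$.

Let $J$ be a finite arithmetic progression with common difference $q$. Fix
signs $\iota_1=1$ and $\iota_2,\dots,\iota_k\in\{\pm1\}$. For
$\boldsymbol b=(b_2,\dots,b_k)\in\mathbb Z^{k-1}$ put $b_1=0$ and
$\ell_j(t)=b_j+\iota_jt$. Define
\[
 \Sg_J(\boldsymbol b)=\prod_p(1-1/p)^{-k}\alpha_p,
\]
where $\alpha_p$ is the density, within the residue class of $J$ modulo $q$,
of the integers $t$ with $p\nmid\ell_1(t)\cdots\ell_k(t)$.

\begin{proposition}\label{prop:tuples}
Fix $k\ge1$ and $\eta,\xi\in(0,1)$. There is $\kappa\in(0,1/100)$ with the
following property. Suppose that $N\to\infty$, that $P_0\le N^\kappa$, and
that $\log P_0\cdot\log\log N/\log N\to\infty$. For large $N$ there are
$P\in\{P_0,P_0^\xi\}$, a positive integer $q_0\le P^\xi$, and a function $u$
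of period $q_0$ with $1/q_0\ll u\le2$, such that the following holds.

Let $J$ have common difference $q\le P$ divisible by $q_0$. Among the
$\boldsymbol b$ with $\ell_j(J)\subseteq[NP^{-1/2},N]$ for every $j$, all but
$O_k(N^{k-1}P^{-1/10})$ satisfy
\[
 \sum_{t\in J}\prod_{j=1}^k\vartheta(\ell_j(t))
 =(1+O_k(\eta))\,|J|\,\Sg_J(\boldsymbol b)\prod_{j=1}^ku_j+O_k(NP^{-1/10}),
\]
where $u_j$ is the value of $u$ on $\ell_j(J)$. The same $P,q_0,u$ serve for
all smaller $k$, and there is no exception when $k=1$. If there are no Siegel
zeros, one may take $P=P_0$, $q_0=1$ and $u=1$.
\end{proposition}
\begin{proof}
We take $\kappa$ so small that each quantity $P^{O_k(1)}$ below is at most
$\sqrt N$. The growth condition on $P_0$ gives
$\exp(O(\log N/\log\log N))=P^{o(1)}$. This absorbs powers of $\log N$ and
fixed powers of the divisor function of integers of size $N^{O(1)}$.

\emph{The exceptional character.}
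If no character is exceptional at level $P_0$, take $P=P_0$, $q_0=1$, $u=1$.
If there is one with $\tilde r\le P_0^\xi$, take
\begin{equation}\label{eq:u}
 P=P_0,\qquad q_0=\tilde r,\qquad u(x)=1-\tilde\chi(x)N^{\tilde\beta-1}.
\end{equation}
Then $\min u=1-N^{\tilde\beta-1}\gg(1-\tilde\beta)\log P\gg1/q_0$. Writing
$v=(1-\tilde\beta)\log N$, for $N^{1-\kappa}\le y\le N$ we also have
\[
 0\le y^{\tilde\beta-1}-N^{\tilde\beta-1}\le\kappa ve^{-v/2}
 \le\kappa(1-e^{-v})=\kappa\min u.
\]
If $\tilde r>P_0^\xi$, take $P=P_0^\xi$, $q_0=1$, $u=1$. A character $\chi$
exceptional at level $P$ is then not exceptional at level $P_0$. Hence
$|m_\chi(y)|\le e^{-\kappa_1/(2\kappa)}$ for $y\ge\sqrt N$, and we treat this
term as an error. Without Siegel zeros a bound of this form already holds at
level $P_0$, so we may take $P=P_0$, $q_0=1$, $u=1$.

From now on $\chi$ runs over the characters of conductor at most $P$. Put
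$\vartheta_0=\vartheta\mathbf1_{(N/P,N]}$, $H=\lceil N/P\rceil$, and
\[
 \psi_\chi(x)=\frac1H\sum_{x-H<y\le x}\vartheta_0(y)\chi(y).
\]
Let $u_\chi$ be $1$ for the trivial character, $-N^{\tilde\beta-1}$ for
$\tilde\chi$ in case \eqref{eq:u}, and $0$ otherwise. For small $\kappa$,
\eqref{eq:gallagher} and the preceding bounds give
\begin{equation}\label{eq:psi}
 \sum_\chi|\psi_\chi(x)|\ll1\quad(x\in\mathbb Z),\qquad
 \sum_\chi|\psi_\chi(x)-u_\chi|\le\eta\min u\quad(NP^{-1/2}\le x\le N).
\end{equation}

\emph{A Fourier model.}
Set $P_1=P^{k+3}$ and, writing $r$ for the conductor of $\chi$, define
\[
 g(x)=\sum_\chi\psi_\chi(x)\,\frac{r}{\varphi(r)}\,\overline\chi(x)
 \sum_{\substack{s\le P_1\\(s,r)=1}}\frac{\mu(s)c_s(x)}{\varphi(s)}.
\]
This function is supported in $[1,2N]$. For squarefree $s$ we have
$|c_s(x)|=\varphi((s,x))$, so the inner sum is $O(\log N)$ times the number of
divisors of $x$. Thus $|g|\le P^{o(1)}$. We claim that
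\begin{equation}\label{eq:fourier}
 \sup_\alpha|\widehat\vartheta_0(\alpha)-\widehat g(\alpha)|
 \ll NP^{-1/4}(\log N)^4.
\end{equation}
Expanding $\overline\chi$ by Gauss sums writes
\[
 g(x)=\sum_{a/m}e(-ax/m)\sum_\chi A_\chi(a/m)\psi_\chi(x),\qquad
 |A_\chi(a/m)|\le\frac{\sqrt m}{\varphi(m)},
\]
over reduced fractions modulo one with $m=rs\le PP_1$. For $(y,m)=1$, the
evaluation of Gauss sums of induced characters gives
\[
 c_m(x-y)=\sum_{\substack{rs=m\\(r,s)=1}}\ \sum_{\operatorname{cond}\chi=r}
 \chi(y)\overline\chi(x)\,\frac{r\,\mu(s)c_s(x)}{\varphi(m)}.
\]
Hence $\sum_\chi A_\chi(a/m)\chi(y)=e(ay/m)$ when $m\le P$. A fraction with
$m\le P$ therefore contributes $E(\alpha-a/m)\widehat\vartheta_0(\alpha)$ to
$\widehat g(\alpha)$, where $E(\theta)=H^{-1}\sum_{0\le t<H}e(t\theta)$. A
fraction with $m>P$ contributes $O(NP^{-1/3})$ by \eqref{eq:psi}. At most one
fraction is at distance less than $\frac12(PP_1)^{-2}$ from $\alpha$. Since
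$\widehat\psi_\chi(\theta)\ll P/\|\theta\|$, all the others together
contribute $P^{O_k(1)}$.

By Dirichlet's theorem there is a reduced fraction with $m\le NP^{-1/2}$ and
$|\alpha-a/m|\le P^{1/2}/(mN)$. If $m\le P^{1/2}$, this is the nearby
fraction, and $E(\alpha-a/m)=1+O(P^{-1/2})$. Otherwise Vinogradov's estimate
\cite[Ch.~25]{Davenport},
\[
 \sum_{y\le N}\vartheta(y)e(\alpha y)
 \ll\bigl(Nm^{-1/2}+N^{4/5}+(Nm)^{1/2}\bigr)(\log N)^4,
\]
bounds $\widehat\vartheta_0(\alpha)$, and hence $\widehat g(\alpha)$, by the
right side of \eqref{eq:fourier}. This proves the claim.

\emph{Passing to the model.}
Replace the $k$ factors $\vartheta$ by $g$ one at a time. The $j$th error is
a sum over $t\in J$ of $(\vartheta_0-g)(\ell_j(t))$ times factors of size
$P^{o(1)}$. For $j\ge2$, fix the other $b_i$. The error is then a convolution
in $b_j$, and Parseval's identity with \eqref{eq:fourier} bounds the sum of
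its squares by $N^3P^{-1/2+o(1)}$.

For $j=1$, split the $\boldsymbol b$ into $O(N^{k-2})$ lines
$\boldsymbol b+s(\iota_2,\dots,\iota_k)$. On each line the error has the form
$\sum_t((\vartheta_0-g)\mathbf1_J)(t)\Phi(t+s)$, with $\Phi$ of size
$P^{o(1)}$ and supported on $O(N)$ integers. Since
$\int_0^1|\widehat{\mathbf1}_J|\ll\log N$, the same bound applies. Thus all
the errors are at most $NP^{-1/10}$ outside a set of
$N^{k-1}P^{-3/10+o(1)}$ vectors. For $k=1$, \eqref{eq:fourier} and the bound
on $\widehat{\mathbf1}_J$ suffice directly. For $k\ge2$ we also discard the
$O(N^{k-2})$ vectors for which
$\mathfrak d=\prod_{i<j}(\iota_ib_i-\iota_jb_j)$ vanishes.

\emph{The singular series.}
Expand $\sum_{t\in J}\prod_jg(\ell_j(t))$ over characters $\chi_j$ of
conductors $r_j$ and squarefree $s_j\le P_1$. Each term is the sum of
$\prod_j\psi_{\chi_j}(\ell_j(t))$, a function of total variation $O_k(P)$,
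against
\begin{equation}\label{eq:periodic}
 \prod_{j=1}^k\frac{r_j}{\varphi(r_j)}\,\overline\chi_j(\ell_j(t))\,
 \frac{\mu(s_j)c_{s_j}(\ell_j(t))}{\varphi(s_j)}.
\end{equation}
This has period $P^{O_k(1)}$. By partial summation we may replace it by its
mean on the class of $J$, at a total cost of $P^{O_k(1)}$.

Next we remove the conditions $s_j\le P_1$. Put
$q^*=qr_1\cdots r_k\le P^{k+1}$. Apart from sign, a prime $p$ contributes
$\prod_{j\in I}c_p(\ell_j(t))/(p-1)$ to the last factors of
\eqref{eq:periodic}, where $I=\{j:p\mid s_j\}$. For $p\mid q^*$ we bound this
by one. For $p\nmid q^*$ its mean factors out by the Chinese remainder
theorem. That mean is zero if $|I|=1$ and $O(1/p)$ if $|I|\ge2$. In the
latter case it is $O_k(p^{-2})$ when $p\nmid\mathfrak d$, because the forms
then have distinct roots modulo $p$. If some $s_j>P_1$, the product of the
primes with $I\ne\varnothing$ exceeds $P_1$. Weighting each such prime by
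$p^{1/2}$ bounds the sum of the absolute values of the omitted means by
\[
 P^{o(1)}P_1^{-1/2}\prod_{p\mid q^*}2^kp^{1/2}\prod_{p\mid\mathfrak d}O_k(1)
 \prod_p\bigl(1+O_k(p^{-3/2})\bigr)\le P^{-1+o(1)}.
\]

To evaluate the completed sum, note that
$\Lambda_z(x)=\prod_{p\le z}(1-c_p(x)/(p-1))$ is the nonnegative function
$\prod_{p\le z}(1-1/p)^{-1}\mathbf1_{p\nmid x}$. The completed sum
$\Sg(\boldsymbol\chi)$ is therefore the limit, as $z\to\infty$, of the mean of
$\prod_j\overline\chi_j(\ell_j(t))\Lambda_z(\ell_j(t))$ on the class of $J$.
In particular $|\Sg(\boldsymbol\chi)|\le\Sg_J(\boldsymbol b)$, and the value
at the trivial characters is $\Sg_J(\boldsymbol b)$. By \eqref{eq:psi},
\[
 \sum_{t\in J}\prod_jg(\ell_j(t))=\sum_{t\in J}\sum_{\boldsymbol\chi}
 \Sg(\boldsymbol\chi)\prod_j\psi_{\chi_j}(\ell_j(t))+O(NP^{-1/2}).
\]
Now write $\psi_\chi=u_\chi+(\psi_\chi-u_\chi)$ in each factor. The characters
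with $u_\chi\ne0$ are constant on the class of $\ell_j(J)$, since
$q_0\mid q$. Summing the first part over $\chi_j$ thus gives the factor $u_j$
exactly. The second part gives a factor of size at most $\eta u_j$ by
\eqref{eq:psi}. Hence the sum over $\boldsymbol\chi$ is
$(1+O_k(\eta))\Sg_J(\boldsymbol b)\prod_ju_j$.
\end{proof}

\section{The defect in fixed monomial degree}\label{sec:fixed}

We prove the three estimates of Theorem~\ref{main:defect}. Implied constants
in this section depend on $d$. To a face $\tau=\{a_1<\dots<a_{d-1}\}$ with
coefficient label $c$, attach the vector
\[
 \boldsymbol b(\tau)=(a_1+c,\dots,a_{d-1}+c).
\]
A completion is an odd prime $t\le c$ outside $\tau$ for which every entry of
$\boldsymbol b(\tau)$ exceeds $t$ by an odd prime. The entries sum to
$n+(d-2)c$. Since $d\ge3$, the vector and the weight together determine the
face.

\subsection{The bound in each weight}
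Apply Proposition~\ref{prop:tuples} with $k=d$, $N=n$, $P_0=n^\kappa$,
$\xi=1/(20(d+2))$, and $\eta$ small in terms of $d$. Put $X=nP^{-\xi}$. Only
$O(n^{d-1}P^{-\xi})$ faces have an element or a coefficient label at most
$2X$.

For any other face, take $J=\{X<t\le2X:t\equiv c\pmod{q_0}\}$ and the forms
$t$ and $a_j+c-t$. At $t=c$ their values are primes greater than $2X$.
Consequently $\alpha_p=1$ for $p\mid q_0$, and $\alpha_p\ge1/p$ for
$p\le2d$. Also $\alpha_p\ge1-d/p$ for every $p$, so $\Sg_J\gg1$. The main term
in the proposition is therefore $\gg Xq_0^{-d-1}\ge nP^{-1/20}$, which
dominates the error. Every $t\in J$ at which the forms are prime is a
completion. Hence $D(\tau)\ge\sqrt n$ unless $\boldsymbol b(\tau)$ is
exceptional for one of the $q_0$ progressions $J$. This excludes
$O(q_0n^{d-1}P^{-1/10})$ faces. Lemma~\ref{lem:order} now gives
\[
 \Delta_{n,d}\ll n^{d-1}\bigl(P^{-\xi}+P^{\xi-1/10}+n^{-1/2}\bigr)
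 \ll n^{d-1-\kappa\xi^2}.
\]

\subsection{The bound on average}
Group the faces of all weights $n\le x$ by $\boldsymbol b(\tau)$, regarding
faces of different weights as distinct. There are at most $x^{d-1}$ groups.
Within a group, list the coefficient labels as $c_1<c_2<\cdots$. Each of
$c_1,\dots,c_i$ is a completion of the $i$th face or an element of it. That
face therefore has $d-1+D(\tau)\ge i$, and Lemma~\ref{lem:order} gives
\[
 \sum_{n\le x}\Delta_{n,d}\le x^{d-1}\sum_{i\le x}\frac{d-1}i
 \ll x^{d-1}\log x.
\]

\subsection{Cycles that the shifts miss}
We generalize the cycle of weight $29$ in the introduction. Let
$\rho=\{a_1,\dots,a_{d-2}\}$ consist of large primes congruent to $1$ modulo
$3$, and put $n=10+\sum_ia_i$. The face $\rho\cup\{5\}$ has coefficient label
$5$. Its only possible completion is $3$, which fails because
$3\mid a_i+2$. Thus this coordinate vanishes on $Y$.

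Suppose that $p,q$ are distinct large primes outside $\rho$ and that all the
numbers
\begin{equation}\label{eq:forms}
 a_i+5-p,\qquad a_i+10-p-q,\qquad a_i+7-q
\end{equation}
are large primes. The simplicial cycle
\[
 \partial\bigl((\varepsilon_5\varepsilon_p+\varepsilon_p\varepsilon_q
 +\varepsilon_q\varepsilon_3)\,\varepsilon_\rho\bigr)
 =(\varepsilon_3-\varepsilon_5)\,\varepsilon_\rho
 +(\varepsilon_5\varepsilon_p+\varepsilon_p\varepsilon_q
 +\varepsilon_q\varepsilon_3)\,\partial\varepsilon_\rho
\]
is supported on faces, whose coefficient labels are $7$, $5$ and the numbers
\eqref{eq:forms}. It therefore gives a cycle in $V$ in which
$\rho\cup\{5\}$ is the only face with coefficient label $5$. Such cycles for
distinct $\rho$ are independent modulo $Y$.

It remains to count the sets $\rho$. Take $p\in[y,2y]$, $q\in[3y,4y]$ and
$a_i\in[(10+2i)y,(11+2i)y]$, where $y$ is a small constant multiple of $x$.
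The $4d-6$ forms $a_i,p,q$ and \eqref{eq:forms} are comparable to $y$ on this
box, and their linear parts are pairwise nonproportional. There is no local
obstruction. Modulo $2$ take all variables odd. Modulo $3$ take
$(a_i,p,q)=(1,2,1)$. Modulo a larger prime take $a_i=1$, then
$p\notin\{0,6\}$, then $q\notin\{0,8,11-p\}$.

For a fixed system of $t$ forms in $s$ variables with these properties, the
theorem of Green, Tao and Ziegler \cite{GT10,GT12,GTZ12} gives
$\gg y^s/(\log y)^t$ points at which all forms are prime. Substituting
$a_i=3a_i'+1$, we obtain $\gg y^d/(\log y)^{4d-6}$ solutions. Each $\rho$
occurs in $O(y^2/(\log y)^2)$ of them. This gives the lower bound and
completes the proof of Theorem~\ref{main:defect}.

\section{Betti growth when the monomial degree varies}\label{sec:range}

When $d$ grows, we compare a random representation of $n$ with a list of
independent primes. Assume $d_0\le d\le\sqrt n$ and $d\equiv n\pmod2$, where
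$d_0$ is a large absolute constant. Let $X,X_1,X_2,\dots$ be independent,
with
\[
 \PP(X=p)=e^{-p/L}/Z\quad(p\in\Podd),\qquad Z=\sum_{p\in\Podd}e^{-p/L}.
\]
As $L\to\infty$, the prime number theorem gives $Z\sim L/\log L$,
$\EE X\sim L$, $\operatorname{Var}X\sim L^2$ and $\EE X^3\ll L^3$. Choose $L$
so that $\EE X=n/d$. Then $Z\asymp n/(d\log n)$. Put $S_j=X_1+\dots+X_j$, so
that
\begin{equation}\label{eq:boltzmann}
 T_j(m)=Z^je^{m/L}\,\PP(S_j=m).
\end{equation}
The law $\PP_n$ of $(X_1,\dots,X_d)$ conditioned on $S_d=n$ is uniform on the
ordered representations of $n$.

\begin{lemma}[The cost of conditioning]\label{lem:condition}
For $j\ge3$ and all $m$ we have $\PP(S_j=m)\ll1/(L\sqrt j)$. The matching
lower bound holds if $j\ge d_0-2$, $m\equiv j\pmod2$ and
$|m-j\EE X|\le3L$. Consequently, if an event $\mathcal E$ depends on only
$j\le d-3$ coordinates, then
\begin{equation}\label{eq:marginal}
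 \PP_n(\mathcal E)\ll\sqrt{d/(d-j)}\;\PP(\mathcal E).
\end{equation}
\end{lemma}
\begin{proof}
Vinogradov's theorem gives $T_3(m)\asymp m^2/(\log m)^3$ for large odd $m$.
Hence $\PP(S_3=m)\ll L^{-1}e^{-m/(2L)}$ for all $m$, and
$\PP(S_3=m)\gg_A1/L$ for odd $m\in[L,AL]$. By the Berry--Esseen theorem,
$S_{j-3}$ lies in any given interval of length $L$ with probability
$O(j^{-1/2})$. Convolving gives the upper bound.

For $A\ge2$ and $j\ge A^2$, the same theorem shows that
$S_{j-3}\in[m-AL,m-L]$ with probability at least $(cA-C)/\sqrt j$, where
$c,C>0$ are absolute. Fix $A$ with $cA>C$ and take $d_0\ge A^2+2$. Convolving
gives the lower bound. For \eqref{eq:marginal}, fix the $j$ coordinates,
apply the upper bound to the sum of the others, and divide by $\PP(S_d=n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:range}]
For $d<d_0$ the formula is \eqref{eq:nelson}, so assume $d\ge d_0$. Every atom
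of $X$ has mass at most $1/Z$. By \eqref{eq:marginal}, some two coordinates
agree with $\PP_n$-probability $O(d^2/Z)$. Thus
\[
 \dim V-\dim B=\frac{d-1}{d!}\,T_d(n)\bigl(1+O(d^2/Z)\bigr).
\]
Lemma~\ref{lem:condition} and \eqref{eq:boltzmann} also give
\[
 \sum_{m\le n}T_{d-2}(m)\ll\frac{Z^{d-2}e^{n/L}}{\sqrt d}
 \ll\frac L{Z^2}\,T_d(n).
\]
By \eqref{eq:rank}, the total relative error is $O(d^2/Z+dL/Z^2)$. This is
the stated error, and it tends to zero when $d=o((n/\log n)^{1/3})$.

For the converse, pass to a subsequence with $d\gg(n/\log n)^{1/3}$. If
$d>\sqrt n$ there are no faces, since $d-1$ distinct odd primes sum to at
least $d^2-1$. Otherwise $d^2/Z\gg1$. Let $\mathcal N$ count the pairs
$i<j\le d/2$ with $X_i=X_j$. Lemma~\ref{lem:condition} gives
\[
 \PP_n(X_1=X_2)\ge\sum_{3\le p\le L}\PP(X=p)^2\,
 \frac{\PP(S_{d-2}=n-2p)}{\PP(S_d=n)}\gg\frac1Z.
\]
Hence $\EE_n\mathcal N\gg d^2/Z$, while
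$\EE_n\mathcal N^2\ll\EE\mathcal N^2\ll d^4/Z^2$ by \eqref{eq:marginal}. By
Cauchy--Schwarz, $\PP_n(\mathcal N>0)\ge c$ for some $c>0$. Therefore
$\beta_{d-1,n,d}\le\dim V\le(1-c)T_d(n)/(d-1)!$. Since $d\to\infty$, the
asymptotic formula fails.
\end{proof}

\section{The threshold for common shifts}\label{sec:threshold}

We now prove Theorem~\ref{main:threshold}. After passing to a subsequence,
either $d$ is fixed or $d\to\infty$. The first case follows from
Theorem~\ref{main:defect} and \eqref{eq:nelson}. Assume therefore that
$d\to\infty$, so that $\beta_{d-1,n,d}\sim T_d(n)/(d-1)!$. We retain the
notation of Section~\ref{sec:range} and put
\[
 \varrho=e^\gamma\frac{\log\log n}{\log n},\qquad U=n\varrho^d=\lambda^d.
\]

We use the following upper bound sieve \cite[Thm.~2.2]{HR}. If
$\omega(p)\le k$ classes are removed modulo each prime $p\le\sqrt M$, then
$O_k(M\prod_{p\le\sqrt M}(1-\omega(p)/p))$ of any $M$ consecutive integers
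remain. Apply it on consecutive intervals of length $L$, and recall that
$m/\varphi(m)\le(e^\gamma+o(1))\log\log n$ for $m\le n$. For distinct positive
$h,h'\le n$ we obtain, with $C$ absolute,
\begin{equation}\label{eq:sieve}
 \PP(X+h\in\Podd)\le C\varrho,\qquad
 \PP(X+h,X+h'\in\Podd)\le(C\varrho)^2.
\end{equation}

\subsection{Above the threshold}
We may assume that $\lambda\to\lambda_0<1$. Then $d\ge\log n/\log\log n$ for
large $n$. The dimension of $W^+_{n,d}$ is at most the number of pairs
$(\tau,h)$ with $\tau$ a face, $0<h\le n$ and $\tau+h\subseteq\Podd$.
Applying \eqref{eq:marginal} to $d-3$ coordinates gives
\begin{equation}\label{eq:first}
 \frac{\dim W^+_{n,d}}{\beta_{d-1,n,d}}
 \ll\sqrt d\sum_{0<h\le n}\PP(X+h\in\Podd)^{d-3}.
\end{equation}
Since $\sqrt d\,\varrho^{-3}=(1+o(1))^d$, the right side is at most
$((C+o(1))\lambda)^d$. This settles the case $\lambda_0=0$.

Suppose that $\lambda_0>0$ and that there are no Siegel zeros. Now
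$d\asymp\log n/\log\log n$ and $Z\sim L/\log n$. By the sieve, the ranges
$X\le n/(\log n)^2$ and $X>n$ contribute $o(\varrho)$ to
$\PP(X+h\in\Podd)$. Divide the remaining range into intervals of length
comparable to $n/(\log n)^3=o(L)$. On each, apply
Proposition~\ref{prop:tuples} with $k=2$, $N=3n$ and $P=N^\kappa$ to the forms
$t,t+h$. Their singular series is at most $h/\varphi(h)$. Hence
$\PP(X+h\in\Podd)\le(1+O(\eta))\varrho$ for all but $n^{1-\kappa/11}$ shifts.
The right side of \eqref{eq:first} is then at most
\[
 \bigl((1+O(\eta))\lambda\bigr)^d+n^{-\kappa/11}(2C)^d.
\]
This tends to zero if $\eta$ is small in terms of $\lambda_0$.

\subsection{A local limit lemma}
Below the threshold we must count shifts of primes with a prescribed sum. The
next lemma does so without requiring small minor arc Fourier coefficients.

\begin{lemma}\label{lem:local}
For each $C_0\ge1$ there are $K_0,c>0$ with the following property. Let
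$r\ge8$ and $0<\delta\le1/r$, and let $M$ be large in terms of $C_0$. Suppose
that $F_1,\dots,F_r\ge0$ are supported on $\{1,\dots,M\}$ and that
\begin{equation}\label{eq:equi}
 \Bigl|\sum_{x\in J}F_i(x)-|J|\Bigr|\le\delta M
\end{equation}
for every progression $J\subseteq[1,M]$ of common difference at most $K_0$.
Suppose also that $\int_0^1|\widehat F_i|^4\le C_0M^3$ for at least $r/2$
indices $i$. Then, for every $s$,
\[
 F_1*\dots*F_r(s)=\mathbf1_{[1,M]}^{*r}(s)
 +O_{C_0}\bigl((e^{-cr}+r\delta)M^{r-1}\bigr).
\]
\end{lemma}
\begin{proof}
Call $\alpha$ major if $|\alpha-a/q|\le K_0/M$ for some $q\le K_0$. These
$\alpha$ have measure $O_{K_0}(1/M)$. On them, partial summation gives
$\widehat F_i=\widehat{\mathbf1}_{[1,M]}+O_{K_0}(\delta M)$. Since
$|\widehat F_i|\le(1+1/r)M$ everywhere, they contribute
$O_{K_0}(r\delta M^{r-1})$ to the difference of the convolutions.

Any other $\alpha$ lies within $q^{-2}$ of a reduced fraction with
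$K_0<q\le M/K_0$. Among $q$ consecutive integers $v$, only $O(\theta q+1)$
satisfy $\|\alpha v\|\le\theta$. Thus $O((\theta+1/K_0)M)$ integers $|v|<M$
do so. Let $F=F_i$ satisfy the fourth moment bound, and put
$A(v)=\sum_xF(x)F(x+v)$. Then $\sum_vA(v)^2\le C_0M^3$ and
$\sum_vA(v)=\widehat F(0)^2\ge M^2/2$. Choose $\theta$ and $1/K_0$ small in
terms of $C_0$. By Cauchy--Schwarz, the $v$ with $\|\alpha v\|\le\theta$ carry
at most half the mass of $A$. Hence
\[
 |\widehat F(\alpha)|^2=\sum_vA(v)\cos2\pi\alpha v
 \le\frac{1+\cos2\pi\theta}2\,\widehat F(0)^2.
\]
Apply H\"older's inequality to four such factors and this pointwise bound to
at least $r/2-4$ others. The integral of $\prod_i|\widehat F_i|$ off the major
arcs is then $O(e^{-cr}M^{r-1})$. The same argument applies to
$\mathbf1_{[1,M]}$.
\end{proof}

\subsection{Below the threshold}
Assume that $\lambda\to\infty$, or that $\liminf\lambda>1$ and there are no
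Siegel zeros. In either case $d\le2\log n/\log\log n$ and $Z\sim L/\log n$.
Fix a large integer $r$. Implied constants below do not depend on $r$ unless
indicated, but the terms $o(1)$ may. We prove that
\begin{equation}\label{eq:goal}
 \PP_n\Bigl(\#\{h>0:X_1+h,\dots,X_{d-1}+h,X_d-h\in\Podd\}<d^2\Bigr)
 \ll\frac1r+o(1).
\end{equation}
This suffices. If $X_1,\dots,X_{d-1}$ are distinct, they form a face $\tau$,
and each $X_d-h$ counted here is a completion or an element of $\tau$.
Lemma~\ref{lem:order} then gives
$\Delta_{n,d}\ll(1/r+o(1))T_d(n)/(d-1)!$, and $r$ is arbitrary.

\emph{Parameters.}
If $d\le\log n/(2\log\log n)$, then $U\ge\sqrt n$. For larger $d$ use
$\log U=d\log\lambda$. It follows that $\log U\cdot\log\log n/\log n$ is
bounded away from zero, and that it tends to infinity if $\lambda$ does.
Apply Proposition~\ref{prop:tuples} with
\[
 k=3,\qquad N=2n,\qquad\eta=r^{-6},\qquad\xi=1/(2000r).
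\]
If $\lambda\to\infty$, take $P_0=\min(U,N^\kappa)$. In the case without Siegel
zeros, take $P=N^\kappa$ and $q_0=1$. Put
\[
 \Theta=\min(U,P)^{1/200},\quad w=\frac{\log n}{(\log\log n)^2},\quad
 Q=q_0\prod_{p\le w}p,\quad M=\Bigl\lfloor\frac n{Q(\log n)^3}\Bigr\rfloor.
\]
In both cases $C^d=P^{o(1)}$ and $q_0\le\Theta^{1/(10r)}$. Each of $\log n$,
$(1+o(1))^d$ and $\prod_{p\le w}p$ is $\Theta^{o(1)}$. Hence $N/M\le\Theta$,
and
\begin{equation}\label{eq:f}
 f(x):=\frac{\varphi(Q)}Q\,\frac{\vartheta(x)}{u(x)}\le\Theta^{1/(9r)}
 \qquad(x\le N).
\end{equation}
A nonzero integer $\mathfrak d$ of size $n^{O(1)}$ has $O(\log n/\log\log n)$
prime factors above $\log n$. Together with Mertens' theorem on
$(w,\log n]$, this gives
\begin{equation}\label{eq:large}
 \sum_{p\mid\mathfrak d,\ p>w}\frac1p=o(1).
\end{equation}

\emph{Cells and regular shifts.}
A \emph{cell} is the intersection of a class modulo $Q$ with an interval
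$(iQM,(i+1)QM]$, where $i\ge0$. We identify it with $\{1,\dots,M\}$. It is
\emph{reduced} if its class is coprime to $Q$, and \emph{central} if it is
reduced and lies in $[n/(\log n)^2,3n/2]$. The function $u$ is constant on
each cell. Since $QM=o(L)$, the weight $e^{-x/L}$ varies by a factor $1+o(1)$
on a cell, and Mertens' theorem gives
\begin{equation}\label{eq:cells}
 \sum_{\mathcal C\text{ reduced}}\frac{Me^{-\min\mathcal C/L}}Z
 =(1+o(1))\frac{\varphi(Q)}Q\log n\le\frac{1+o(1)}\varrho.
\end{equation}

Let $\mathcal H=\{Q,2Q,\dots,MQ\}$. For $I\subseteq\mathcal H$ with
$|I|\le2$, put $F_I(x)=f(x)\prod_{h\in I}f(x+h)$. Restrict $F_I$ to a central
cell on which $u\ge1/10$. For all but at most seven $v$ with $|v|<M$, the
product $F_I(x)F_I(x+Qv)$ involves $2|I|+2$ distinct translates. The sieve and
\eqref{eq:large} then bound its sum over $x$ by $O(M)$. For the other $v$ the
sum is $O(M(\log n)^6)$. Thus $\int_0^1|\widehat F_I|^4\le C_0M^3$ on such a
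cell, with $C_0$ absolute. This fixes $K_0$ in Lemma~\ref{lem:local}.

Call $I$ \emph{regular} if $F_I$ satisfies \eqref{eq:equi} with
$\delta=r^{-5}$ on every central cell. On a subprogression of difference
$Qq$ with $q\le K_0$, the singular series of the forms $t$ and $t+h$
($h\in I$) is $(1+o(1))(Q/\varphi(Q))^{|I|+1}$, by \eqref{eq:large}. Also
$q_0^3NP^{-1/10}=o(M)$. The conclusion of Proposition~\ref{prop:tuples}
therefore reads $\sum_JF_I=|J|+O(\eta M)$. Because $F_I\ge0$, it is enough to
know this for the progressions cut off at multiples of $\lceil\eta M\rceil$
or at the ends of a cell. There are $O_r(\Theta)$ of these in all. Hence
$\varnothing$ is regular, and for $j=1,2$ the number of irregular sets of
size $j$ is
\begin{equation}\label{eq:irregular}
 O_r(\Theta N^jP^{-1/10})=O_r(\Theta^3M^jP^{-1/10}).
\end{equation}

\emph{The last $d-r$ primes.}
Put $m=d-r$ and $D_0=M\varrho^m/\Theta$, so that
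$D_0\ge U/\Theta^2\ge\Theta^2$. Consider the random set
\[
 S=\{h\in\mathcal H:X_{r+1}+h,\dots,X_{d-1}+h,X_d-h\in\Podd\}.
\]
A product of $m$ cells is covered by at most $mM^{m-1}$ lines in the direction
$(Q,\dots,Q,-Q)$. On each line, list the points whose coordinates are all odd
primes. Each later point supplies an element of $S$ for each earlier one.
Hence at most $2D_0$ points on the line have $|S|<D_0$. Summing over products
of reduced cells and using \eqref{eq:cells} gives
\[
 \PP(|S|<D_0)\le\frac{2D_0m}M\Bigl(\frac{1+o(1)}\varrho\Bigr)^m+n^{-1/2}
 \le\Theta^{-1+o(1)}.
\]
The term $n^{-1/2}$ covers the event that some coordinate divides $Q$.

By \eqref{eq:sieve}, a given set of size $j\le2$ lies in $S$ with probability
at most $(C\varrho)^{j(m-1)}$. By \eqref{eq:irregular}, the expected number of
irregular $j$-subsets of $S$ is therefore at most
\[
 D_0^j\,\Theta^5P^{-1/10+o(1)}\le D_0^j\,\Theta^{-2}.
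\]
Call a pair $(h,h')$ \emph{good} if $h\ne h'$ and the sets $\{h\}$, $\{h'\}$,
$\{h,h'\}$ are regular. Markov's inequality shows that
\begin{equation}\label{eq:S}
 |S|\ge\Theta^2\quad\text{and}\quad
 \#\{(h,h')\in S^2\text{ not good}\}\le5|S|^2/\Theta
\end{equation}
outside an event of $\PP$-probability at most $\Theta^{-1+o(1)}$. Passing to
$\PP_n$ costs a factor $O(\sqrt d)$ by \eqref{eq:marginal}. Thus \eqref{eq:S}
holds with $\PP_n$-probability $1-o(1)$.

\emph{The first $r$ primes.}
Let $\mathcal C_i$ be the cell of $X_i$ for $i\le r$, and put
\[
 \mathcal B=\Bigl\{\boldsymbol x\in\mathcal C_1\times\dots\times\mathcal C_r:
 \sum_ix_i=X_1+\dots+X_r\Bigr\},\qquad\nu=|\mathcal B|/M^{r-1}.
\]
Since $n/(\log n)^2=o(L)$ and $L=o(n)$, all $r$ cells are central with
$\PP$-probability $1-o(1)$. Regularity of $\varnothing$ says that a central
cell contains $(1+O(r^{-5}))uMQ/(\varphi(Q)\log n)$ primes. By
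\eqref{eq:cells}, the central cells with $u<1/10$ therefore have total
probability at most $1/5$. Chebyshev's inequality shows that, with
probability $1-O(1/r)-o(1)$, all the $\mathcal C_i$ are central and at least
$r/2$ of them have $u\ge1/10$.

For such cells Lemma~\ref{lem:local} gives, for every regular $I$,
\begin{equation}\label{eq:conv}
 \sum_{\boldsymbol x\in\mathcal B}\prod_{i=1}^rF_I(x_i)
 =\bigl(\nu+O(r^{-4})\bigr)M^{r-1}.
\end{equation}
Given the cells, the $\PP$-probability of a point $\boldsymbol x$ is
$O(M^{-r}\prod_if(x_i))$. The sum of the coordinates takes at most $rM$
values. By \eqref{eq:conv} with $I=\varnothing$, the values for which
$\nu<r^{-2}$ have total probability $O(1/r)$. These events involve only $r$
coordinates, so \eqref{eq:marginal} transfers the bounds to $\PP_n$ with an
absolute constant. We may thus assume \eqref{eq:S}, \eqref{eq:conv} and
$\nu\ge r^{-2}$.

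\emph{The second moment.}
Condition on $X_{r+1},\dots,X_d$ and on the cells
$\mathcal C_1,\dots,\mathcal C_r$. Under $\PP_n$ these data determine $S$ and
$\mathcal B$, and $(X_1,\dots,X_r)$ is uniform on the prime points of
$\mathcal B$. Define
\[
 A(\boldsymbol x)=\frac1{|S|}\sum_{h\in S}\prod_{i=1}^rf(x_i+h).
\]
Expand the square in the sum below as an average over $(h,h')\in S^2$. For a
good pair, the four resulting sums have the same main term by
\eqref{eq:conv}, and these main terms cancel. For any other pair, each sum is
at most $\Theta^{1/3}M^{r-1}$ by \eqref{eq:f}. Using \eqref{eq:S}, we obtain
\[
 \sum_{\boldsymbol x\in\mathcal B}\bigl(A(\boldsymbol x)-1\bigr)^2
 \prod_{i=1}^rf(x_i)\ll\bigl(r^{-4}+\Theta^{-2/3}\bigr)M^{r-1}.
\]
The weights $\prod_if(x_i)$ agree up to a factor $1+o(1)$ on the prime points
of $\mathcal B$, and their sum is $\gg r^{-2}M^{r-1}$. Hence
$A(X_1,\dots,X_r)\ge1/2$ with conditional probability $1-O(r^{-2})-o(1)$. In
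that event \eqref{eq:f} shows that at least $|S|/(2\Theta^{1/9})\ge d^2$
shifts $h\in S$ make $X_1+h,\dots,X_r+h$ prime. This proves \eqref{eq:goal}
and completes the proof of Theorem~\ref{main:threshold}.

\section{Further questions}\label{sec:questions}

Theorems~\ref{main:threshold} and~\ref{main:range} give sharp ranges in $d$.
We have not determined the true size of the defect for fixed $d$. Our exponent
$\delta_d$ is small, and the two averaged bounds in
Theorem~\ref{main:defect} differ by a factor $x^{1+o(1)}$.

\begin{question}
For fixed $d\ge3$, is $\Delta_{n,d}\le n^{d-3+o(1)}$?
\end{question}

Theorem~\ref{main:defect} rules out any smaller exponent.
Lemma~\ref{lem:order} bounds $\dim V/Y$, which exceeds $\Delta_{n,d}$ by the
rank of the outgoing differential. A proof would have to account for that
rank as well.

\begin{question}
How does $\dim_\kk W^+_{n,d}/\beta_{d-1,n,d}$ behave when $\lambda\to1$, and
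can its limit there depend on the characteristic of $\kk$?
\end{question}

\end{document}
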